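\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[round]{natbib}
\usepackage{amsmath,amssymb,amsthm,times,algorithm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\One}[1]{\mathbf{1}\{#1\}}
\newcommand{\FDR}{\mathrm{FDR}}
\newcommand{\FDP}{\mathrm{FDP}}
\newcommand{\BH}{\mathrm{BH}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Synth}{\texttt{SynthBH}}
\newcommand{\Trim}{\texttt{TrimBH}}
\newcommand{\Fill}{\texttt{FillBH}}

\title{Synthetic-Powered Multiple Testing\\ without Assumptions on the Synthetic Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \Synth\ procedure of Lee, Bashari, Dobriban and Romano combines real-data p-values with p-values from pooled real and synthetic data. Its false discovery rate (FDR) is at most $\theta=(m_0/m)(\alpha+\eps)$ if the two families are jointly positively dependent. We remove every assumption on the pooled p-values and keep only the usual PRDS condition on the real ones. The worst-case FDR of \Synth\ then converges to exactly $\theta(1+\log(1/\theta))$ as the number of hypotheses grows, for every $\eps>0$. We give two modifications that restore the bound $\theta$ in finite samples. The bound for the first decreases towards $(m_0/m)\alpha$ as the synthetic data improve. The second asymptotically reproduces the discoveries of \Synth\ when the synthetic data are accurate. We also characterize the safe guardrails by an integral test. In conformal outlier detection, generating the synthetic data from the reference sample inflates the FDR bound of \Synth\ by a factor of at most $\pi^2/6$. This constant is sharp when the pooled p-values may use their own score.
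\end{abstract}

\section{Introduction}

False discovery rate control \citep{benjamini1995controlling} has little power when trusted observations are few. \citet{lee2026} proposed \Synth, which borrows evidence from synthetic data and pays at most a chosen amount $\eps$ of extra FDR. Their theorem allows the synthetic data to be biased, but it restricts how the pooled p-values depend on the real ones.

That restriction is hard to check. A generator is often trained, prompted or filtered with the real sample, and its output may depend on that sample in unknown ways. \citet{lee2026} list weaker dependence conditions and data-dependent filtering as open directions. We therefore ask: \emph{What can be guaranteed when the real p-values satisfy the condition needed for ordinary Benjamini--Hochberg (BH) testing, and nothing is known about the synthetic data?}

\section{Arbitrary Pooled P-Values}

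{\bf Setting.}
There are $m$ hypotheses. The true nulls form a set $I_0$ of size $m_0\ge1$. Hypothesis $j$ has a real p-value $p_j$, with $\PP(p_j\le t)\le t$ for all $t\geq 0$ if $j\in I_0$, and a pooled p-value $\tilde p_j\in[0,1]$. We call $\tilde p$ \emph{arbitrary} if its conditional law given $p$ is unrestricted. Fix $\alpha,\eps>0$ with $q:=\alpha+\eps<1$. When it considers $k$ rejections, \Synth\ accepts evidence from $\tilde p_j$ only if $p_j\le qk/m$. This cap is its \emph{guardrail}.

{\bf Why the guardrail alone is not enough.}
The guardrail depends on $k$, and the synthetic data influence $k$. Take $m=2$, a uniform null $p_1$, a non-null $p_2=q$, and $\tilde p=(0,\One{p_1\le q/2})$. Then \Synth\ (recalled in Section~\ref{sec:review}) rejects only the null if $p_1\le q/2$, and both hypotheses if $q/2<p_1\le q$. Its FDR is $3q/4$, whereas $(m_0/m)q=q/2$. Like all our counterexamples, this one lies outside the hypotheses of \citet{lee2026}.

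\subsection{Key Contributions}

{\bf The exact worst case of \Synth.}
Theorem~\ref{thm:upper} runs from the guarantee of \citet{lee2026} to a bound for arbitrary $\tilde p$. Theorem~\ref{thm:sharp} shows that it is sharp for all $\alpha$, $\eps$ and null proportions in $(0,1)$. At $\alpha=\eps=0.1$ the worst FDR is $0.52$ instead of $0.2$. At $\alpha=0.1$ it stays above $0.33$ however small $\eps>0$ is, so tuning $\eps$ is no remedy.

{\bf The original guarantee with no condition on $\tilde p$.}
Two modifications, \Trim\ and \Fill, control the FDR at $(m_0/m)(\alpha+\eps)$ for arbitrary $\tilde p$ (Theorem~\ref{thm:repair}). The first has a smaller bound when the synthetic data rarely support true nulls. The second asymptotically loses no discoveries when they are accurate (Proposition~\ref{prop:power}).

{\bf Limits of any repair.}
Theorem~\ref{thm:limits} determines which guardrails are safe. It also shows that a safe procedure cannot always contain \Synth, except in a trivial way.

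{\bf Generators trained on the real data.}
Theorem~\ref{thm:conf} covers conformal outlier detection when the synthetic data depend on the reference sample.

\section{Related Work}

{\bf Synthetic-powered inference.}
The closest work is \citet{lee2026}. Confining the output between two real-data procedures is the idea behind the framework of \citet{bashari2025} for monotone losses.

{\bf Self-consistent procedures.}
Most of our upper bounds rest on the dependency control lemma of \citet{blanchard2008}, and the integral in Theorem~\ref{thm:limits} is their shape-function condition on a data-dependent scale. \citet{dwork2021} and \citet{su2018} study arbitrary rejection sets whose members satisfy $p_j\le qk/m$, where $k$ is the size of the set. For unit weights, the upper bound \eqref{eq:su} below is Su's theorem applied to \Synth, and we use his proof. He showed it to be tight to first order as the level tends to zero, with non-null p-values that are functions of the null ones. Our lower bound matches it at every level. It uses constant non-null p-values, a PRDS real vector, and an adversary whose influence is limited by an arbitrarily small $\eps$. \citet{chen2025} study a different adversary, who alters a few p-values.

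{\bf Choosing a rejection set after seeing the data.}
The e-closure principle \citep{xu2025} gives FDR control simultaneously over a family of sets, and \citet{ramdas2026} uses it to enlarge BH. Theorem~\ref{thm:repair}(a) is a simultaneous guarantee of this kind, for all sets between BH and an explicit outer set.

{\bf Conformal outlier detection.}
\citet{bates2023} proved that conformal p-values are PRDS. Our conformal upper bound conditions on the reference sample, as \citet{lim2026} does for weighted conformal p-values. The law of the maximal exponential average that then appears is due to \citet{cheliotis2019}.

\section{Multiple Testing with Arbitrary Synthetic Data}

\subsection{Notations}

Let $[m]=\{1,\dots,m\}$. A rejection set $A$ has $\FDP(A)=|A\cap I_0|/(|A|\vee1)$ and $\FDR(A)=\E\,\FDP(A)$. Write $\BH_a(p)$ for the BH rejection set at level $a$, and put $B=\BH_\alpha(p)$ and $k_\alpha=|B|$. For fixed weights $w_j\ge0$ with sum $m$, let
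\[
q_j=\alpha+w_j\eps,\qquad \theta=\frac1m\sum_{j\in I_0}q_j\le q .
\]
For unit weights, $\theta=(m_0/m)(\alpha+\eps)$. Monotonicity of sets and functions is coordinatewise.

\subsection{Review of \Synth}\label{sec:review}

For $0\le k\le m$ let
\[
S_k=\{j:p_j\le\alpha k/m\}\cup\{j:\tilde p_j\le\alpha k/m,\ p_j\le q_jk/m\}.
\]
Weighted \Synth\ computes $k^*=\max\{k:|S_k|\ge k\}$ and rejects $\cR=S_{k^*}$. The sets $S_k$ increase with $k$, so $|\cR|=k^*$ and $B\subseteq\cR$.

\begin{definition}\label{def:prds}
Let $Z$ be a random vector, possibly empty. We call $(p,Z)$ \emph{PRDS} if $t\mapsto\PP((p,Z)\in\mathcal U\mid p_j\le t)$ is nondecreasing, where defined, for each $j\in I_0$ and each increasing measurable set $\mathcal U$.
\end{definition}

For empty $Z$, this follows from the pointwise condition of \citet{benjamini2001}, which conditions on $p_j=t$. The main theorem of \citet{lee2026} says that $\FDR(\cR)\le\theta$ if $(p,\tilde p)$ is PRDS.

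\subsection{The Worst Case of \Synth}

\begin{theorem}[\Synth\ with arbitrary pooled p-values]\label{thm:upper}
Let $\tilde p$ be arbitrary. If $(p,Z)$ is PRDS and $K\in\{0,\dots,m\}$ is a nonincreasing function of $(p,Z)$, then for every $L\ge1$,
\begin{equation}\label{eq:L}
\E\big[\FDP(\cR)\One{K\le k^*\le LK}\big]\le\theta(1+\log L).
\end{equation}
If $p$ is PRDS, then
\begin{equation}\label{eq:su}
\FDR(\cR)\le\theta\big(1+\log(1/\theta)\big).
\end{equation}
\end{theorem}

The choice $Z=\tilde p$, $K=k^*$, $L=1$ gives both bounds of \citet{lee2026}. In general, letting the synthetic data move the number of rejections by a factor $L$ costs a factor $1+\log L$. The next result shows that this whole cost can be incurred.

\begin{theorem}[Both bounds are sharp]\label{thm:sharp}
Take unit weights and any $\alpha,\eps>0$ with $q<1$. Let $m\to\infty$ with $m_0/m\to\pi_0\in(0,1)$, and put $\theta_\infty=\pi_0q$.
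\begin{enumerate}
\item[(a)] The supremum of $\FDR(\cR)$ over PRDS $p$ and arbitrary $\tilde p$ converges to $\theta_\infty(1+\log(1/\theta_\infty))$. The limit is unchanged if the non-null $p_j$ must be constants, the null $p_j$ must form independent blocks of identical values, and $\tilde p_j=\One{p_j>t(p)}$ for a common threshold $t(p)$.
\item[(b)] For $1<L\le1/\theta_\infty$, the supremum of the left side of \eqref{eq:L} over PRDS $p$, arbitrary $\tilde p$ and constant $K$ converges to $\theta_\infty(1+\log L)$.
\end{enumerate}
\end{theorem}

The block laws in (a) are also PRDS in the pointwise sense. Full independence helps little. At small levels with $\eps/\alpha$ fixed, it only replaces the $1$ in \eqref{eq:su} by Euler's constant $\gamma$.

\begin{proposition}[Independent real p-values]\label{prop:ind}
Take unit weights. For independent $p_1,\dots,p_m$ and arbitrary $\tilde p$,
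\[
\FDR(\cR)\le\theta\big(\gamma+\log(1/\theta)\big)+32\,\theta^{3/2}.
\]
In the limit of Theorem~\ref{thm:sharp}, there are such models with
\[
\liminf\FDR(\cR)\ge\theta_\infty\big(\gamma+\log(1/\theta_\infty)\big)-121(\theta_\infty q/\eps)^2 .
\]
\end{proposition}

\subsection{The \Trim\ and \Fill\ Procedures}

Both repairs compute the guardrail from the real data alone. \Trim\ ties it to the number of real-data discoveries.

\begin{algorithm}[ht]
\caption{\Trim}
{\bf Input:} $p$, $\tilde p$, levels $\alpha,\eps$, weights $(w_j)$.

{\bf Step 1:} Compute $B$, $k_\alpha$ and $k^*$.

{\bf Step 2:} Set $G=\{j:p_j\le q_j(k_\alpha+1)/m\}$.

{\bf Return:} $\cR_{\rm trim}=B\cup\{j\in G:\tilde p_j\le\alpha k^*/m\}$.
\end{algorithm}

This guardrail is tighter than that of \Synth\ when $k^*>k_\alpha+1$. \Fill\ instead predicts how many rejections \Synth\ would make with accurate synthetic data, and commits to making at least that many. It uses a guess $\hat\pi_0(p)\in[0,1]$ of the null proportion. Any nondecreasing function of $p$ is allowed, including a constant.

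\begin{algorithm}[ht]
\caption{\Fill\ (unit weights)}
{\bf Input:} $p$, $\tilde p$, levels $\alpha,\eps$, a nondecreasing function $\hat\pi_0$.

{\bf Step 1:} Compute $\cR$ and
\[
K=k_\alpha\vee\max\big\{0\le k\le m:\ \#\{j:p_j\le qk/m\}\ge k+\hat\pi_0\,\eps k(1-\alpha k/m)\big\}.
\]

{\bf Step 2:} Set $\mathcal P=\{j:p_j\le qK/m\}$, which has at least $K$ elements.

{\bf Step 3:} Start from $\cR\cap\mathcal P$. While the set has fewer than $K$ elements, add a remaining member of $\mathcal P$ with the smallest $\tilde p_j$.

{\bf Return:} The resulting set $\cR_{\rm fill}$.
\end{algorithm}

Both outputs contain $B$. Like \Synth, both take $\mathcal O(m\log m)$ time once $\hat\pi_0$ is evaluated.

\subsection{Theoretical Guarantee}

\begin{theorem}[FDR control for arbitrary synthetic data]\label{thm:repair}
Let $p$ be PRDS and let $\tilde p$ be arbitrary.
\begin{enumerate}
\item[(a)] Every random set $A$ with $B\subseteq A\subseteq G$ has $\FDR(A)\le\theta$. This includes $\cR_{\rm trim}$ and $\cR\cap G$.
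\item[(b)] Let $\eta\in[0,1]$ satisfy $\PP(\tilde p_j\le\alpha\mid p)\le\eta$ almost surely on $\{p_j>\alpha/m\}$, for all $j\in I_0$. Then
\[
\FDR(\cR_{\rm trim})\le\frac{m_0}{m}\alpha+\frac{\eta\,\eps}{m}\sum_{j\in I_0}w_j .
\]
\item[(c)] $\FDR(\cR_{\rm fill})\le(m_0/m)(\alpha+\eps)$, whether or not $\hat\pi_0$ is accurate.
\end{enumerate}
\end{theorem}

In (b), $\eta=1$ is always allowed and gives the bound of \citet{lee2026}. If each null $\tilde p_j$ is valid and independent of $p$, one can take $\eta=\alpha$. This independence idealizes an unbiased synthetic sample that is much larger than the real one. In the same regime, \Fill\ gives up essentially nothing.

\begin{proposition}[No loss with accurate synthetic data]\label{prop:power}
Take unit weights. Let $m\to\infty$, $m_0/m\to\pi_0\in(0,1)$, and $\hat\pi_0\to\pi_0$ in probability. Let the null pairs $(p_j,\tilde p_j)$ be i.i.d.\ uniform on $[0,1]^2$, and the non-null $p_j$ be i.i.d.\ with continuous distribution function $F$. Put
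\[
\psi(x)=(1-\pi_0)F(qx)+\pi_0\alpha x(1+\eps x)-x,\qquad x^*=\max\{x\in[0,1]:\psi(x)\ge0\},
\]
and assume that $\psi$ takes positive values arbitrarily close to $x^*$. Then $|\cR\setminus\cR_{\rm fill}|=o_P(m)$. If also $\max_{j\notin I_0}\tilde p_j\to0$ in probability, then $\cR$ and $\cR_{\rm fill}$ differ in $o_P(m)$ elements, and both FDPs converge in probability to $\pi_0\alpha(1+\eps x^*)$.
\end{proposition}

One choice is $\hat\pi_0=1\wedge(m^{-1/2}\#\{j:p_j>1-m^{-1/2}\})$, an estimator of the type introduced by \citet{storey2002}. By Chebyshev's inequality it is consistent when $1-F(t)=o(1-t)$ as $t\uparrow1$, as for one-sided Gaussian tests.

\subsection{Limits of Any Repair}

Let $g:[1,\infty)\to(0,\infty)$ be continuous and nondecreasing. Assume that for some $L\in(1,\infty]$ we have $g(x)>\alpha x$ on $[1,L)$ and $g$ is constant on $[L,\infty)$. A set $A\supseteq B$ \emph{obeys the guardrail $g$} if
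\[
p_j\le\frac{k_\alpha+1}{m}\,g\Big(\frac{|A|}{k_\alpha+1}\Big)\qquad\text{for all }j\in A\setminus B.
\]
With unit weights, \Synth\ obeys $g(x)=qx$ and \Trim\ obeys $g\equiv q$. Call a procedure \emph{safe} if its FDR is at most $(m_0/m)q$ for every $I_0$, every PRDS $p$ and arbitrary $\tilde p$.

\begin{theorem}[Which guardrails are safe]\label{thm:limits}
Take unit weights.
\begin{enumerate}
\item[(a)] All procedures obeying $g$ are safe, for all $m$, if and only if $\int_1^\infty g(x)x^{-2}dx\le\alpha+\eps$.
\item[(b)] If $G'(p)\supseteq B$ and all procedures with $B\subseteq A\subseteq G'(p)$ are safe, then $G'(p)\subseteq G$ for every $p$.
\item[(c)] If a safe nonrandomized procedure $A(p,\tilde p)$ always contains $\cR$, then $A(p,\tilde p)\in\{\emptyset,\BH_q(p)\}$ for all $p\in(0,1]^m$ and all $\tilde p$.
\end{enumerate}
The necessity in (a), and parts (b) and (c), hold even if safety is required only for independent $p_1,\dots,p_m$.
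\end{theorem}

\section{Application: Conformal Outlier Detection}

Let $X_1,\dots,X_n$ be i.i.d.\ from $P$, and test $H_j:X_{n+j}\sim P$ for $j\in[m]$. For a fixed score $s$ with a continuous law under $P$, set
\[
p_j=\frac{1+\#\{i\le n:s(X_i)\ge s(X_{n+j})\}}{n+1}.
\]
Define $\tilde p_j$ in the same way, from the reference sample together with $N$ synthetic points, using a score $\tilde s$. \citet{lee2026} obtain the bound $\theta$ when $\tilde s=s$ and the synthetic points are independent of all real data. We let both the synthetic points and $\tilde s$ depend on the reference sample.

\begin{theorem}[Generators trained on the reference sample]\label{thm:conf}
Take unit weights. Suppose the test points are mutually independent, and jointly independent of the collection formed by the reference sample, the synthetic points and $\tilde s$. With $\ell=\lfloor(n+1)q\rfloor$,
\[
\FDR(\cR)\le\theta\sum_{i=1}^{\ell}\frac1{i^2}\le\frac{\pi^2}{6}\,\theta .
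\]
The supremum of $\FDR(\cR)/\theta$ over all such models, sample sizes and levels is $\pi^2/6$. Under the restriction $\tilde s=s$, it is at least $1+1/e$.
\end{theorem}

If the generator also sees the test points, $p$ is still PRDS \citep{bates2023}, so Theorems~\ref{thm:upper} and~\ref{thm:repair} apply.

\section{Discussion}

The joint dependence condition for \Synth\ is worth exactly a factor $1+\log(1/\theta)$ in the worst case. A guardrail computed from the real data makes it unnecessary. Each repair has a cost: \Trim\ can reject less than \Synth, and \Fill\ can spend more of the allowance $\eps$ when the synthetic data are weak. We have not compared them empirically.

Three questions remain. We do not know the exact worst case under independence at a fixed level, or the best constant in Theorem~\ref{thm:conf} when $\tilde s=s$. Also, Theorem~\ref{thm:limits} concerns the bound $(m_0/m)(\alpha+\eps)$, and the weaker target $\alpha+\eps$ may allow wider guardrails.

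\begin{thebibliography}{99}
\bibitem[Bashari et~al.(2025)]{bashari2025} M.~Bashari, Y.~Lee, R.~M. Lotan, E.~Dobriban, and Y.~Romano. Statistical inference leveraging synthetic data with distribution-free guarantees. arXiv:2509.20345, 2025.
\bibitem[Bates et~al.(2023)]{bates2023} S.~Bates, E.~Cand\`es, L.~Lei, Y.~Romano, and M.~Sesia. Testing for outliers with conformal p-values. \emph{Ann. Statist.}, 2023.
\bibitem[Benjamini and Hochberg(1995)]{benjamini1995controlling} Y.~Benjamini and Y.~Hochberg. Controlling the false discovery rate: a practical and powerful approach to multiple testing. \emph{J. R. Stat. Soc. B}, 1995.
\bibitem[Benjamini and Yekutieli(2001)]{benjamini2001} Y.~Benjamini and D.~Yekutieli. The control of the false discovery rate in multiple testing under dependency. \emph{Ann. Statist.}, 2001.
\bibitem[Blanchard and Roquain(2008)]{blanchard2008} G.~Blanchard and E.~Roquain. Two simple sufficient conditions for FDR control. \emph{Electron. J. Stat.}, 2008.
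\bibitem[Cheliotis and Papadatos(2019)]{cheliotis2019} D.~Cheliotis and N.~Papadatos. On sequential maxima of exponential sample means, with an application to ruin probability. \emph{Electron. Commun. Probab.}, 2019.
\bibitem[Chen et~al.(2025)]{chen2025} L.~L. Chen, R.~Szechtman, and M.~Seri. On the adversarial robustness of Benjamini Hochberg. arXiv:2501.03402, 2025.
\bibitem[Dwork et~al.(2018)]{dwork2021} C.~Dwork, W.~J. Su, and L.~Zhang. Differentially private false discovery rate control. arXiv:1807.04209, 2018.
\bibitem[Lee et~al.(2026)]{lee2026} Y.~Lee, M.~Bashari, E.~Dobriban, and Y.~Romano. Synthetic-powered multiple testing with FDR control. arXiv:2602.16690, 2026.
\bibitem[Lim(2026)]{lim2026} R.~Lim. Almost controlled: the FDR of Benjamini--Hochberg on weighted conformal p-values. arXiv:2611.21509, 2026.
\bibitem[Ramdas(2026)]{ramdas2026} A.~Ramdas. Anchored multiple testing: a transparent use of e-closure to improve FDR procedures. arXiv:2610.11279, 2026.
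\bibitem[Simes(1986)]{simes1986} R.~J. Simes. An improved Bonferroni procedure for multiple tests of significance. \emph{Biometrika}, 1986.
\bibitem[Storey(2002)]{storey2002} J.~D. Storey. A direct approach to false discovery rates. \emph{J. R. Stat. Soc. B}, 2002.
\bibitem[Su(2018)]{su2018} W.~J. Su. The FDR-linking theorem. arXiv:1812.08965, 2018.
\bibitem[van der Hofstad and Keane(2008)]{hofstad2008} R.~van der Hofstad and M.~Keane. An elementary proof of the hitting time theorem. \emph{Amer. Math. Monthly}, 2008.
\bibitem[Xu et~al.(2025)]{xu2025} Z.~Xu, A.~Solari, L.~Fischer, R.~de Heide, A.~Ramdas, and J.~Goeman. Bringing closure to false discovery rate control: a general principle for multiple testing. arXiv:2509.02517, 2025.
\end{thebibliography}

\appendix
\section{Proofs}

\subsection{Three Lemmas}

\begin{lemma}[\citealp{blanchard2008}]\label{lem:dc}
Let $(p,Z)$ be PRDS and let $K\in\{0,\dots,m\}$ be nonincreasing in $(p,Z)$. For $j\in I_0$ and $a>0$, we have $\E[\One{p_j\le aK}/K]\le a$, where the ratio is zero if $K=0$.
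\end{lemma}
\begin{proof}
For $r\ge1$ with $\PP(p_j\le ar)>0$, put $u_r=\PP(K\le r\mid p_j\le ar)$. Put $u_r=0$ for all other $r\ge0$. The event $\{K\le r-1\}$ is increasing, so $\PP(K=r\mid p_j\le ar)\le u_r-u_{r-1}$ whenever the left side is defined. Hence $\PP(p_j\le ar,K=r)/r\le a(u_r-u_{r-1})$ for all $r\ge1$. Sum over $r$.
\end{proof}

The second lemma describes sets that the pooled p-values can force.

\begin{lemma}\label{lem:force}
Take unit weights. Suppose $|A|=k\ge1$, $p_j\le qk/m$ for $j\in A$, and $|A\cup\{j:p_j\le\alpha r/m\}|<r$ for all integers $k<r\le m$. Then $\tilde p_j=\One{j\notin A}$ gives $\cR=A$.
\end{lemma}
\begin{proof}
For $r\ge k$ we have $S_r=A\cup\{j:p_j\le\alpha r/m\}$. So $k^*=k$ and $A\subseteq\cR$. Equality follows from $|\cR|=k^*$.
\end{proof}

For a fixed $\beta\in(\alpha,q]$, call $x_j=mp_j/\beta$ the \emph{position} of $j$. Let $C(x)$ and $C_0(x)$ count all hypotheses and true nulls, respectively, with position at most $x$. Lemma~\ref{lem:force} applies to $A=\{j:x_j\le T\}$, $T>0$, whenever
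\begin{equation}\label{eq:force}
C(T)/T\ge\beta/q\qquad\text{and}\qquad C(x)/x<\beta/\alpha\quad\text{for }T<x\le m .
\end{equation}

\begin{lemma}\label{lem:pair}
Let $\xi_1,\dots,\xi_n\ge0$ be independent, with $\sum_i\PP(\xi_i\le z)\le\lambda z$ for all $z>0$. Then their order statistics satisfy $\PP(\xi_{(r)}\le rz\text{ for some }r\ge2)\le30\lambda^2z^2$.
\end{lemma}
\begin{proof}
A union bound over $r$-subsets gives $\PP(\xi_{(r)}\le rz)\le(\lambda rz)^r/r!\le(e\lambda z)^r$. If $e\lambda z\le1/2$, sum the geometric series. Otherwise the claimed bound exceeds one.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}}

Suppose $j\in\cR$ and $K\le k^*\le LK$. Then $K\ge1$, and $p_j\le q_jsK/m$ for all $s\ge k^*/K$. Since $K/k^*=1/L+\int_{k^*/K}^Ls^{-2}ds$,
\[
\frac{\One{j\in\cR,\ K\le k^*\le LK}}{k^*\vee1}\le\frac{\One{p_j\le q_jLK/m}}{LK}+\int_1^L\frac{\One{p_j\le q_jsK/m}}{s^2K}\,ds .
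\]
For $j\in I_0$, Lemma~\ref{lem:dc} bounds the expectation by $(q_j/m)(1+\log L)$. Summing gives \eqref{eq:L}.

For \eqref{eq:su} we follow \citet{su2018}. Fix $y\in(0,1]$. Let $K_y$ be the largest $r\ge0$ such that at least $r$ nulls have $p_j\le q_jr/(ym)$. It is nonincreasing in $p$. If $\FDP(\cR)\ge y$, the number $V\ge1$ of false rejections satisfies $k^*\le V/y$, so $K_y\ge1$. By Lemma~\ref{lem:dc},
\begin{equation}\label{eq:tail}
\PP(\FDP(\cR)\ge y)\le\sum_{j\in I_0}\E\frac{\One{p_j\le q_jK_y/(ym)}}{K_y}\le\frac\theta y .
\end{equation}
Integrate $1\wedge(\theta/y)$ over $(0,1]$. \qed

\subsection{Proof of Theorem~\ref{thm:sharp}}

Only the lower bounds remain. Fix $\beta\in(\alpha,q)$ and put $\vartheta=\pi_0\beta$. Since $\beta/q<1<\beta/\alpha$, condition \eqref{eq:force} holds once $C(T)/T$ and $\sup_{T\le x\le m}C(x)/x$ are both close enough to one.

\paragraph{Construction for (a).}
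We give the pooled p-values one opportunity at each of many separated scales. Fix $\Lambda\ge1/(1-\vartheta)$ and a positive integer $D$. Put $b=\lfloor m^{1/(D+1)}\rfloor$ and $d_i=(i-1)\vartheta/D$. For $i\in[D]$, group $i$ consists of:
\begin{itemize}
\item $\lfloor m_0/(Db^i)\rfloor$ blocks of $b^i$ nulls, where each block shares one uniform p-value, independent of all other blocks;
\item one non-null at position $(b^i+h)/(1-d_i)$ for each integer $h\ge1$ for which this is at most $\Lambda b^i$.
\end{itemize}
This uses at most $D\Lambda b^D=o(m)$ non-nulls, all at positions $o(m)$. Every remaining hypothesis has $p_j=1$. Conditioning on a null p-value affects only its own block, and does so monotonically. Thus $p$ is PRDS, also in the pointwise sense.

Let $s_{i,1}\le s_{i,2}\le\cdots$ be the block positions of group $i$ divided by $b^i$, and let $\Pi_i(s)=\#\{r:s_{i,r}\le s\}$. The variables $s_{i,1}$ converge in law to independent exponentials of rate $\vartheta/D$. By Lemma~\ref{lem:pair} with $\lambda=1/D$, the event
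\[
E=\{s_{i,r}>r\Lambda\text{ for all }i\in[D],\ r\ge2\}
\]
has probability at least $1-30\Lambda^2/D$.

\paragraph{Counts at each scale.}
Let $W_i=[b^{i-1/2},b^{i+1/2}]$ for $i<D$, and $W_D=[b^{D-1/2},m]$. Put
\[
f_i(s)=\Pi_i(s)+\big((1-d_i)(s\wedge\Lambda)-1\big)_+ .
\]
We claim that, uniformly over $x=sb^i\in W_i$,
\begin{equation}\label{eq:counts}
\frac{C_0(x)}x=d_i+\frac{\Pi_i(s)}s+o_P(1),\qquad\frac{C(x)}x=d_i+\frac{f_i(s)}s+o_P(1).
\end{equation}
For a group $l<i$, the null count divided by $x$ is a reverse martingale in $x$. Its mean tends to $\vartheta/D$, and its variance at $x=b^{i-1/2}$ is at most $b^l/x\le b^{-1/2}$. By Doob's inequality it is $\vartheta/D+o_P(1)$ uniformly on $W_i$. The non-nulls of these groups number at most $D\Lambda b^{i-1}=o(x)$. A group $l>i$ has no non-null in $[0,b^{i+1/2}]$, and has a null there with probability at most $b^{-1/2}$. Finally, group $i$ contributes $b^i\Pi_i(s)$ nulls and $b^if_i(s)+O(1)$ hypotheses in all. This proves \eqref{eq:counts}.

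On $E$ we have $\Pi_i(s)\le1\vee(s/\Lambda)\le1+(1-d_i)(s-\Lambda)_+$. Therefore
\begin{equation}\label{eq:below}
f_i(s)\le(1-d_i)s\qquad\text{for }s\ge1/(1-d_i).
\end{equation}
If $s_{i,1}>1/(1-d_i)$, then $f_i$ vanishes up to $1/(1-d_i)$, so \eqref{eq:below} holds for all $s>0$.

\paragraph{Choosing the threshold.}
Put
\[
\sigma_i=s_{i,1}\vee\frac1{1-d_i},\qquad y_i=(d_i+1/\sigma_i)\One{\sigma_i\le\Lambda}.
\]
Then $y_i\le1$, with equality exactly when $s_{i,1}\le1/(1-d_i)$. Let $I$ be the largest index maximizing $y_i$. If $y_I>0$, take $T=\sigma_Ib^I$, which lies in $W_I$ for large $m$. Otherwise take $T=0$. Set $\tilde p_j=\One{x_j>T}$.

Work on $E\cap\{y_I>0\}$. There $\Pi_I(\sigma_I)=1$ and $f_I(\sigma_I)=(1-d_I)\sigma_I$. By \eqref{eq:counts},
\[
C(T)/T=1+o_P(1),\qquad C_0(T)/T=y_I+o_P(1).
\]
Inequality \eqref{eq:below} applies in $W_I$ to the right of $T$. It applies throughout $W_i$ for $i>I$, because $y_i<y_I\le1$. Hence $\sup_{T\le x\le m}C(x)/x\le1+o_P(1)$. By \eqref{eq:force}, outside an event of vanishing probability, $\cR=\{j:x_j\le T\}$ and $\FDP(\cR)=y_I+o_P(1)$. Consequently
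\[
\liminf_m\FDR(\cR)\ge\liminf_m\E y_I-30\Lambda^2/D .
\]

\paragraph{Passing to the limit.}
Let $y_0=\vartheta+1/\Lambda\le1$. For $y\in[y_0,1]$, we have $y_i\ge y$ if and only if $s_{i,1}\le1/(y-d_i)$. Thus
\[
\lim_m\PP(y_I\ge y)=1-\exp\Big(-\frac\vartheta D\sum_{i=1}^D\frac1{y-d_i}\Big)
\ \xrightarrow[D\to\infty]{}\ 1-\exp\Big(-\int_0^\vartheta\frac{dz}{y-z}\Big)=\frac\vartheta y .
\]
Now use $\E y_I\ge y_0\PP(y_I\ge y_0)+\int_{y_0}^1\PP(y_I\ge y)\,dy$. By dominated convergence, our lower bound tends to $\vartheta(1+\log(1/y_0))$ as $D\to\infty$. Letting $\Lambda\to\infty$ and then $\beta\uparrow q$ proves (a).

\paragraph{Construction for (b).}
Fix $L'\in(1,L)$ and $\tau\in(0,1)$ with $(L'-1)\pi_0\tau<1-\pi_0$. Put $a=\lfloor\pi_0\tau m\rfloor$. Place non-nulls at positions $a+1,\dots,\lfloor L'a\rfloor$, and give the other non-nulls $p_j=1$. Draw one uniform $U$. Independently, make each null active with probability $\tau$. Active nulls have $p_j=\tau U$, and inactive ones have $p_j=1$.

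For a null $j$ and $t<1$, we have $\PP(p_j\le t)=t\wedge\tau$. Given $p_j\le t$, null $j$ is active and $\tau U$ is uniform on $[0,t\wedge\tau]$. This conditional law of $p$ increases stochastically with $t$. Passing to $t=1$ only allows $j$ to be inactive, which raises $p_j$. So $p$ is PRDS.

There are $a(1+o_P(1))$ active nulls. They share a position $aX$, where $X$ is uniform on $[0,1/\vartheta+o(1)]$ and $1/\vartheta>L'$. On $\{X\le L'\}$ take $T=a(X\vee1)$ and $\tilde p_j=\One{x_j>T}$. Then $C(T)=T+o_P(a)$, and $C(x)\le x+o_P(a)$ uniformly on $[T,m]$. By \eqref{eq:force},
\[
k^*/a=(X\vee1)+o_P(1),\qquad\FDP(\cR)=1/(X\vee1)+o_P(1).
\]
With $K=\lceil a\sqrt{L'/L}\rceil$, the left side of \eqref{eq:L} therefore has lower limit at least
\[
\vartheta\int_0^{L'}\frac{dx}{x\vee1}=\vartheta(1+\log L').
\]
Let $L'\uparrow L$ and $\beta\uparrow q$. \qed

\subsection{Proof of Proposition~\ref{prop:ind}}

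Use positions with $\beta=q$, and let $x_{(r)}$ be the ordered null positions. Lemma~\ref{lem:pair} applies to them with $\lambda=\theta$. Put $J(\theta)=\int_0^1 1\wedge(\theta\lfloor1/y\rfloor)\,dy$. The integrand falls short of $1\wedge(\theta/y)$ by $\theta(1/y-\lfloor1/y\rfloor)$ when $y\ge\theta$, and always by an amount in $[0,\theta]$. Since $\int_0^1(1/y-\lfloor1/y\rfloor)dy=1-\gamma$,
\begin{equation}\label{eq:J}
\big|J(\theta)-\theta(\gamma+\log(1/\theta))\big|\le\theta^2 .
\end{equation}

\paragraph{Upper bound.}
If $\FDP(\cR)\ge y$ with $V$ false rejections, then $x_{(V)}\le k^*\le\lfloor V/y\rfloor$. Separating $V=1$ from $V\ge2$ gives
\[
\PP(\FDP(\cR)\ge y)\le\theta\lfloor1/y\rfloor+30\theta^2/y^2 .
\]
Use this for $y\ge\sqrt\theta$ and \eqref{eq:tail} for smaller $y$. Then $\FDR(\cR)\le J(\theta)+31\theta^{3/2}$, and \eqref{eq:J} gives the claim.

\paragraph{Lower bound.}
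Take i.i.d.\ uniform nulls, and place the $m_1=m-m_0$ non-nulls at positions $2,\dots,m_1+1$. Put $c=\alpha/q$ and $\delta=\eps/(2q)$, so $c+\delta<1$. By Lemma~\ref{lem:pair}, with probability at least $1-120(\theta q/\eps)^2$ we have $C_0(x)\le1\vee\delta x$ for all $x$. Work on this event.

Take an integer $k\le m_1$ with $C_0(k)\ge1$. Let $A$ consist of the nulls with position at most $k$ and the first $k-C_0(k)$ non-nulls. All its members have position at most $k$. For $r>k$, consider the size of $A\cup\{j:x_j\le cr\}$. If $cr\ge k$, it is at most $(1+\delta cr)+(cr-1)<r$. If $cr<k$, it is at most $k\vee(C_0(k)+cr-1)\le k\vee(\delta k+cr)<r$. By Lemma~\ref{lem:force}, the pooled p-values can therefore force the FDP to equal $Y=\max_{1\le k\le m_1}C_0(k)/k$.

For $y<\theta_\infty$, the law of large numbers gives $\PP(Y\ge y)\to1$. For $\theta_\infty<y\le1$, put $h=\lfloor1/y\rfloor$, so that $\theta_\infty h<1$. The identity of \citet{simes1986} says that, for $m_0$ i.i.d.\ uniforms and $u\le1$, the event that $p_{(r)}\le ru/m_0$ for some $r$ has probability $u$. So $\PP(x_{(r)}\le rh\text{ for some }r)=\theta h$ for large $m$. By Glivenko--Cantelli, indices with $rh>m_1$ contribute $o(1)$. Hence $\liminf\PP(Y\ge y)\ge\theta_\infty h$. Fatou's lemma gives $\liminf\E(Y\wedge1)\ge J(\theta_\infty)$. Subtract the probability of the exceptional event and apply \eqref{eq:J}. \qed

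\subsection{Proof of Theorem~\ref{thm:repair}}

Let $K_j=|B\cup\{j\}|$, which is nonincreasing in $p$. If $j\in B$, then $p_j\le\alpha K_j/m$. If $j\in G\setminus B$, then $K_j=k_\alpha+1$ and $p_j\le q_jK_j/m$. By Lemma~\ref{lem:dc}, for $j\in I_0$,
\begin{equation}\label{eq:two}
\E\frac{\One{j\in B}}{K_j}\le\frac\alpha m,\qquad\E\frac{\One{j\in G}}{K_j}\le\frac{q_j}m .
\end{equation}
If $B\subseteq A\subseteq G$ and $j\in A$, then $|A|\ge K_j$. So $\FDP(A)\le\sum_{j\in I_0}\One{j\in G}/K_j$, which proves (a).

For (b), any $j\in\cR_{\rm trim}\setminus B$ has $j\in G$, $\tilde p_j\le\alpha$ and $p_j>\alpha/m$. Hence
\[
\E[\FDP(\cR_{\rm trim})\mid p]\le\sum_{j\in I_0}\frac{(1-\eta)\One{j\in B}+\eta\One{j\in G}}{K_j},
\]
and \eqref{eq:two} applies.

For (c), raising $p$ can only lower the left side and raise the right side of the inequality in Step 1. So $K$ is nonincreasing. If $K=0$, the output is empty. Otherwise it has at least $K$ members, all with $p_j\le qK/m$. Apply Lemma~\ref{lem:dc} and sum over $I_0$. \qed

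\subsection{Proof of Proposition~\ref{prop:power}}

By Glivenko--Cantelli, uniformly in $x=k/m$,
\[
\tfrac1m\big(\#\{j:p_j\le qx\}-k-\hat\pi_0\eps k(1-\alpha x)\big)=\psi(x)+o_P(1),
\]
\[
\tfrac1m|S_k\cap I_0|=\pi_0\alpha x(1+\eps x)+o_P(1),\qquad\tfrac1m|S_k\setminus I_0|\le(1-\pi_0)F(qx)+o_P(1).
\]
The function $\psi$ is continuous and negative beyond $x^*$. It is positive at points arbitrarily close to $x^*$, so $x^*>0$. It follows that $k_\alpha/m\le k^*/m\le x^*+o_P(1)$ and $K/m=x^*+o_P(1)$. Every member of $\cR\setminus\cR_{\rm fill}$ has $qK/m<p_j\le qk^*/m$. By continuity of $F$, there are $o_P(m)$ of them.

Under the additional assumption, the last displayed inequality is an equality for $x$ bounded away from zero. Then $k^*/m\to x^*$ in probability, so Step 3 adds only $o_P(m)$ elements. Dividing $|S_{k^*}\cap I_0|$ by $k^*$ gives the limit of the FDP. \qed

\subsection{Proof of Theorem~\ref{thm:limits}}

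\paragraph{Sufficiency in (a).}
Let $A$ obey $g$, let $j\in A$, and put $K_j=|B\cup\{j\}|\le|A|$. Then $p_j\le K_jg(x)/m$ for all $x\ge|A|/K_j$. For $j\in B$ this uses $g\ge\alpha$. Hence
\[
\frac{\One{j\in A}}{|A|\vee1}\le\int_1^\infty\frac{\One{p_j\le K_jg(x)/m}}{K_jx^2}\,dx .
\]
Lemma~\ref{lem:dc} gives $\FDR(A)\le(m_0/m)\int_1^\infty g(x)x^{-2}dx$.

\paragraph{Necessity in (a).}
Fix $L'\in(1,L)$ and a positive integer $K$. Put $K'=\lfloor L'K\rfloor$ and $t_k=Kg(k/K)/m$, with $m\ge K'$ so large that $t_{K'}<1$. Take a single null, with p-value $U\vee t_K$ for a uniform $U$. Give $K-1$ non-nulls the p-value zero. For each $k=K+1,\dots,K'$, give one non-null a fixed p-value in $(\alpha k/m,t_k]$. The rest have p-value one.

Fewer than $r$ p-values are at most $\alpha r/m$ for every $r\ge K$, so $k_\alpha=K-1$. Let $k$ be the least index in $\{K,\dots,K'\}$ with $U\le t_k$, and reject the null and the first $k-1$ non-nulls. If there is no such $k$, reject $B$. This procedure obeys $g$, and as $K\to\infty$,
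\[
m\,\FDR=m\Big(\sum_{k=K}^{K'-1}\frac{t_k}{k(k+1)}+\frac{t_{K'}}{K'}\Big)\longrightarrow\int_1^\infty\frac{g(x\wedge L')}{x^2}\,dx .
\]
Safety requires $m\,\FDR\le q$. Let $L'\uparrow L$.

\paragraph{A necessary condition.}
Fix an input $(u,\tilde u)$ at which a safe procedure returns a set $A$ containing $j$. Make $j$ the only null and hold the other real p-values at $u_{-j}$. Let the input be $(u,\tilde u)$ with probability $u_j$, and let $p_j=1$ otherwise. The real p-values are independent, $p_j$ is valid, and the FDR is at least $u_j/|A|$. Thus
\begin{equation}\label{eq:sc}
u_j\le q|A|/m\qquad\text{for all }j\in A .
\end{equation}
Applying this to $A=B\cup\{j\}$ with $j\in G'(u)\setminus B$ proves (b).

\paragraph{Part (c).}
By \eqref{eq:sc}, $A(u,\tilde u)\subseteq\BH_q(u)$. Since $\cR=\BH_q(u)$ when $\tilde u=0$, we get $A(u,0)=\BH_q(u)$ for all $u$. Suppose $u\in(0,1]^m$, $j\in A(u,\tilde u)$, and $r=|A(u,\tilde u)|<k=|\BH_q(u)|$. Then $0<u_j<t:=qk/m$. Raising $u_j$ to $t$ gives a vector $u'$ with $\BH_q(u')=\BH_q(u)$.

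Make $j$ the only null. Use the input $(u,\tilde u)$ with probability $u_j$ and $(u',0)$ with probability $t-u_j$, and let $p_j=1$ otherwise. Then $p_j$ is valid, and
\[
\FDR\ge\frac{u_j}r+\frac{t-u_j}k>\frac tk=\frac qm,
\]
which contradicts safety. \qed

\subsection{Proof of Theorem~\ref{thm:conf}}

\paragraph{Conditioning on the reference sample.}
If $\ell=0$, nothing is rejected, so assume $\ell\ge1$. Let $\mathcal G$ be generated by the reference sample, the synthetic points and $\tilde s$. Let $U_{(1)}<\dots<U_{(n)}$ be the ordered upper-tail probabilities of the reference scores. These are uniform order statistics. Put $U_{(0)}=0$. For $j\in I_0$ and $t\le q$,
\[
\PP(p_j\le t\mid\mathcal G)=U_{(\lfloor(n+1)t\rfloor)}\le Mt,\qquad M=\max_{1\le i\le\ell}\frac{(n+1)U_{(i)}}i .
\]
Let $k_j$ be the value of $k^*$ when $(p_j,\tilde p_j)$ is replaced by $(0,0)$. If $j\in\cR$, this replacement changes no $S_r$ with $r\ge k^*$, so $k_j=k^*$. Given $\mathcal G$, $k_j$ is independent of $p_j$. Hence
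\[
\FDR(\cR)\le\sum_{j\in I_0}\E\frac{\One{p_j\le qk_j/m}}{k_j}\le\theta\,\E M .
\]

\paragraph{Computing $\E M$.}
Let $\Gamma_i$ be the arrival times of a unit Poisson process $\Pi$. The vector $(\Gamma_i/\Gamma_{n+1})_{i\le n}$ has the law of $(U_{(i)})_{i\le n}$ and is independent of $\Gamma_{n+1}$. So $\E M=\E\max_{i\le\ell}\Gamma_i/i$.

The first $i$ with $\Gamma_i>iz$ is the first time the walk $\Pi(iz)-i$ reaches $-1$. For a walk from zero with i.i.d.\ integer steps at least $-1$, the hitting time theorem \citep{hofstad2008} says that this time equals $i$ with $1/i$ times the probability that the walk is at $-1$ at time $i$. Therefore
\[
\E M=\sum_{i=1}^\ell\int_0^\infty\frac{e^{-iz}(iz)^{i-1}}{i!}\,dz=\sum_{i=1}^\ell\frac1{i^2}.
\]

\paragraph{Setup for the lower bounds.}
Fix $\delta\in(0,1/2)$ and positive integers $r$ and $\ell>2r+1$. Take $m_0=m/2$, $q=\ell/(n+1)$, $\alpha=1/(2n+2)$, $P$ uniform on $(0,1)$, and $s(x)=-x$. The $U_{(i)}$ are then the ordered reference points. We let $m\to\infty$ and then $n\to\infty$.

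Choose $N$ with $(n+1)/(n+N+1)\le\alpha/m$. Give all synthetic points the same $\tilde s$-score $z$, chosen from the reference sample. (If distinct scores are wanted, spreading them over an interval of length $m^{-2}$ changes nothing in the limit.) Call a test point \emph{endorsed} if its $\tilde s$-score exceeds $z$. Endorsed points have $\tilde p_j\le\alpha/m$, and the others have $\tilde p_j>\alpha$. Since every $p_j>\alpha$, only endorsed points can be rejected.

Condition on the reference sample, and assume $U_{(\ell)}<\delta/\ell$, an event whose probability tends to one as $n\to\infty$. Suppose that, for some $i\le r$, the endorsed outliers number $(i+\delta)m/\ell+o_P(m)$ and all lie below $U_{(i)}$. Suppose also that all inliers below some $u\le U_{(i)}$ are endorsed. Points below $U_{(i)}$ have $p_j\le qi/\ell$. So with probability tending to one, $k^*\ge im/\ell$ and all inliers below $u$ are rejected. Every rejected inlier lies below $U_{(\ell)}$, so $k^*\le(i+2\delta)m/\ell+o_P(m)$. Thus
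\begin{equation}\label{eq:conf}
\FDP(\cR)\ge\theta\,\frac{(n+1)u}{i+2\delta}-o_P(1).
\end{equation}

\paragraph{Different scores.}
Let $\tilde s(x)=x$, and let the outliers be uniform on $(-1,0)$. For any $i\le r$, the choice $z=-2(i+\delta)/\ell$ gives \eqref{eq:conf} with $u=U_{(i)}$. Pick the best $i$. Since $((n+1)U_{(i)})_{i\le r}$ converges in law to $(\Gamma_i)_{i\le r}$, Fatou's lemma shows that the lower limit of $\FDR(\cR)/\theta$ is at least $\E\max_{i\le r}\Gamma_i/(i+2\delta)$. This tends to $\pi^2/6$ as $\delta\downarrow0$ and $r\to\infty$.

\paragraph{The same score.}
Let $\tilde s=s$ and $r=2a$. Take $\lfloor(1+\delta)m/\ell\rfloor$ outliers uniform on $(-1,0)$, another $\lfloor(r-1)m/\ell\rfloor$ uniform on $(\frac a{n+1},\frac{a+1}{n+1})$, and the rest uniform on $(1,2)$. The choice $z=-a/(n+1)$ gives \eqref{eq:conf} with $i=1$ and $u=U_{(1)}\wedge\frac a{n+1}$. If $(n+1)U_{(r)}>a+1$, the choice $z=-1$ gives it with $i=r$ and $u=U_{(r)}$. Picking the better choice, the lower limit of $\FDR(\cR)/\theta$ is at least
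\[
\E\max\Big\{\frac{\Gamma_1\wedge a}{1+2\delta},\ \frac{\Gamma_{2a}\One{\Gamma_{2a}>a+1}}{2a+2\delta}\Big\}.
\]
Let $\delta\downarrow0$ and $a\to\infty$. The law of large numbers and Fatou's lemma give the lower bound $\E(\Gamma_1\vee1)=1+1/e$. \qed

\end{document}
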